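\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\QM}{\mathcal{QM}}

\title{On the monotonicity of extremal quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F11, 26A48, 26D07}
\keywords{Extremal quasimodular form, Eisenstein series, modular differential equation, inequality, multiply monotone function}

\begin{document}

\begin{abstract}
Lee showed that one of the inequalities behind the universal optimality of the Leech lattice says that $t^{w-1}X_{w,1}(it)$ is decreasing for $w=12$, where $X_{w,1}$ is the extremal quasimodular form of weight $w$ and depth $1$. We settle his conjecture about the other weights: the function is decreasing for every even $w\ge6$ except $8$ and $10$. We also prove a higher-order analogue for infinite families of extremal forms of depths $2$, $3$ and $4$.
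\end{abstract}

\maketitle

\section{Introduction}

Kaneko and Koike \cite{kaneko-koike} introduced the extremal quasimodular forms, which vanish at the cusp to the highest order that their weight and depth allow. Lee \cite{lee} found that one of the inequalities used by Cohn, Kumar, Miller, Radchenko and Viazovska \cite{ckmrv} to prove the universal optimality of the Leech lattice is a monotonicity property of the extremal form of weight $12$ and depth $1$. He went on to conjecture such monotonicity for other extremal forms \cite[Conjecture~3.18]{lee}.

In this paper we decide the question for every extremal form of depth $1$. To state the results, let $z$ lie in the upper half plane, and write $q=e^{2\pi i z}$, $D=\frac{1}{2\pi i}\frac{d}{dz}$ and $\sigma_\alpha(n)=\sum_{d\,|\,n}d^\alpha$. Let
\[
E_2=1-24\sum_{n\ge1}\sigma_1(n)q^n,\quad
E_4=1+240\sum_{n\ge1}\sigma_3(n)q^n,\quad
E_6=1-504\sum_{n\ge1}\sigma_5(n)q^n,
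\]
and $\Delta=(E_4^3-E_6^2)/1728$. The space $\QM_w^s$ of quasimodular forms of weight $w$ and depth at most $s$ consists of the polynomials in $E_2,E_4,E_6$ of weight $w$ whose degree in $E_2$ is at most $s$.

Throughout, $1\le s\le 4$ and $w$ is even. In this range no nonzero element of $\QM_w^s$ vanishes at $q=0$ to order $\dim \QM_w^s$ or more \cite{grabner, pellarin}. Hence $\QM_w^s$ contains a unique \emph{extremal form}
\[
X_{w,s}=q^{\nu_s(w)}+O\big(q^{\nu_s(w)+1}\big),\qquad \nu_s(w)=\dim\QM_w^s-1 .
\]
The dimension formula for modular forms gives $\nu_s(w)=\lfloor (s+1)w/12\rfloor$, except that $\nu_4(w)$ is smaller by one when $w\equiv10 \pmod{12}$. Set
\[
\Phi_{w,s}(t)=t^{w-1}X_{w,s}(it)\qquad(t>0).
\]

\begin{thm}
\label{thm:depth1}
Let $w\ge6$ be even. If $w\neq 8,10$, then $\Phi_{w,1}$ is strictly decreasing on $(0,\infty)$. If $w=8$ or $w=10$, it is not monotone.
\end{thm}

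Theorem~\ref{thm:depth1} follows from the case $s=1$ of the next result, in which the depth is the number of derivatives that alternate in sign. Put $N_1=6$, $N_2=4$, $N_3=6$ and $N_4=12$.

\begin{thm}
\label{thm:main}
Let $w$ be a positive multiple of $N_s$. For all $t>0$ and $0\le j\le s$ we have
\begin{align}
(-1)^j\Phi_{w,s}^{(j)}(t)&>0, \tag{M1}\label{M1}\\
(-1)^j\Phi_{w+2,s}^{(j)}(t)&>0 &&\text{if $s=1$, $w\ge12$, or $s\ge2$, $w\ge16$,} \tag{M2}\label{M2}\\
(-1)^j\Phi_{w+4,s}^{(j)}(t)&>0 &&\text{if $s=1$, $w\ge12$.} \tag{M3}\label{M3}
\end{align}
For every smaller value of $w$ in \eqref{M2} and \eqref{M3}, the left-hand side with $j=s$ takes negative values.
\end{thm}

Neither the exponent $w-1$ nor the order $s$ can be increased (see Section~\ref{sec:sharp}). The theorem covers all residue classes of weights in depths $1$ and $2$. It leaves open the weights congruent to $4$ modulo $6$ in depth $3$, and to $4$, $6$, $8$ or $10$ modulo $12$ in depth $4$.

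Lee \cite{lee} proved monotonicity for several forms of low weight, including $X_{6,1}$, $X_{12,1}$ and $X_{4,2}$. He used Lambert series, and a criterion that requires a Rankin--Cohen bracket of the form with itself to have constant sign. He also observed that monotonicity can fail in low weight, and we claim no novelty for the negative part of Theorem~\ref{thm:depth1}.

Our proof treats all weights in a residue class at once. After the substitution $t\mapsto 1/t$, a differential equation of Kaneko and Koike has coefficients whose signs prevent the relevant derivative from having a first zero. This gives \eqref{M1}, and reduces \eqref{M2} and \eqref{M3} to inequalities that do not involve $w$. We prove those by isolating the first few Fourier coefficients and showing that the others are nonnegative, a technique that Romik \cite{romik} applied to Viazovska's inequalities. All calculations can be checked by hand.

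\section{Proof of \eqref{M1}}

We use the standard facts about quasimodular forms found in \cite{zagier}. Write $(f|_kS)(z)=z^{-k}f(-1/z)$. If $F=F(E_2,E_4,E_6)$ is quasimodular of weight $w$, then
\begin{equation}
\label{eq:trans}
F|_{w-s}S=z^s\,F\Big(E_2+\frac{6}{\pi i z},E_4,E_6\Big).
\end{equation}
Thus $F$ has depth at most $s$ exactly when $F|_{w-s}S$ is a polynomial in $z$ whose coefficients are power series in $q$.

For an extremal form with $\nu_s(w)\ge1$, define
\[
Y_{w,s}(x)=t^{w-s}X_{w,s}(it),\qquad t=\frac{2\pi}{x},\quad x>0 .
\]
This is $i^{w-s}$ times the value of $X_{w,s}|_{w-s}S$ at $z=ix/2\pi$. Along that line, $q=e^{-x}$ and $D=-d/dx$. From now on, primes on functions of $x$ denote $x$-derivatives.

Since $\Phi_{w,s}(t)=t^{s-1}Y_{w,s}(2\pi/t)$, differentiating $s$ times gives
\begin{equation}
\label{eq:PhiY}
(-1)^s\Phi_{w,s}^{(s)}(t)=(2\pi)^s\,t^{-s-1}\,Y_{w,s}^{(s)}(2\pi/t).
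\end{equation}
All derivatives of $\Phi_{w,s}$ decay exponentially as $t\to\infty$, so the inequalities with $j<s$ follow from the one with $j=s$ by integration. In each of \eqref{M1}--\eqref{M3} it is therefore enough to prove that the $s$th derivative of the corresponding function $Y$ is positive.

Termwise differentiation of the Fourier series shows that, for each $j\ge0$,
\begin{equation}
\label{eq:smallx}
Y_{w,s}^{(j)}(x)\sim\Big(\frac{4\pi^2\nu_s(w)}{x^2}\Big)^{j}\Big(\frac{2\pi}{x}\Big)^{w-s}e^{-4\pi^2\nu_s(w)/x}\qquad(x\to0^+).
\end{equation}
So every derivative is positive for small $x$ and tends to $0$ as $x\to0^+$. In particular, if $Y_{w,s}^{(s)}$ has a zero then it has a first zero, and there $Y_{w,s}^{(s+1)}\le0$. Each of our three proofs ends by contradicting this.

For the rest of the paper, $w$ is a positive multiple of $N_s$, and
\[
k=w-s,\qquad \nu=\frac{(s+1)w}{12},\qquad X=X_{w,s},\qquad Y=Y_{w,s}.
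\]
Let $P(x)=E_2(ix/2\pi)$, and put
\[
p_0=-P,\qquad p_j=24\sum_{n\ge1}n^j\sigma_1(n)e^{-nx}\quad(j\ge1).
\]
Then $p_j'=-p_{j+1}$ for $j\ge0$, and $p_j>0$ for $j\ge1$. Comparing coefficients also gives
\begin{equation}
\label{eq:Pbounds}
1-p_1<P<1 .
\end{equation}

The following lemma restates known results \cite{kaneko-koike, grabner} in the variable $x$. We include a proof because the signs matter.

\begin{lem}
\label{lem:ode}
We have
\begin{equation}
\label{eq:ode}
Y^{(s+1)}=\sum_{j=0}^s\alpha_j\,p_j\,Y^{(s-j)},\qquad
\alpha_j=\frac{s+1}{12}\binom{s}{j}\binom{w}{j+1}.
\end{equation}
Moreover, $Y_{w+2,s}$ is a positive multiple of $Y'+\frac{k}{12}PY$.
\end{lem}

\begin{proof}
For $r\ge0$, the Kaneko--Koike operator is
\[
\theta_rf=D^{r+1}f-\frac{r+1}{12}\sum_{j=0}^r(-1)^j\binom rj\binom{k+r}{j+1}(D^jE_2)(D^{r-j}f).
\]
It satisfies
\begin{equation}
\label{eq:cov}
\theta_r(f|_kS)=(\theta_rf)|_{k+2r+2}S
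\end{equation}
for every holomorphic $f$. Indeed, by the covariance of Rankin--Cohen brackets \cite{cohen}, the operator
\[
f\mapsto\Delta^{-n}\sum_{m=0}^{r+1}(-1)^m\binom{r+12n}{r+1-m}\binom{k+r}{m}(D^m\Delta^n)(D^{r+1-m}f)
\]
has the property \eqref{eq:cov} for every positive integer $n$. It is a polynomial in $n$, and since $D\Delta=E_2\Delta$, its coefficient of $n$ is $\frac{12}{r+1}\theta_r$.

By \eqref{eq:trans} and \eqref{eq:cov}, the form $\theta_rX$ has depth at most $s$. Let $G=\theta_sX$. The terms of order $q^0$ in \eqref{eq:cov} give
\[
z^sG\Big(1+\frac6{\pi iz},1,1\Big)=(D^{s+1}-\nu D^s)\Big[z^sX\Big(1+\frac6{\pi iz},1,1\Big)\Big].
\]
Since $X(1,1,1)=0$, the expression in square brackets is a polynomial in $z$ of degree less than $s$, so the right-hand side vanishes. The coefficient of each power of $E_2$ in $G$ is therefore a cusp form, and $G/\Delta\in\QM_{w+2s-10}^s$.

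On the other hand, $\theta_sq^\nu=O(q^{\nu+1})$, so $G/\Delta=O(q^\nu)$. As $w+2s-10<w$, a nonzero element of $\QM^s_{w+2s-10}$ vanishes to order less than $\nu$. Hence $G=0$, and $\theta_s(X|_kS)=0$ by \eqref{eq:cov}. Substituting $D=-d/dx$ and $D^jE_2=-p_j$ gives \eqref{eq:ode}.

Finally, $\theta_0X=(\nu-\frac k{12})q^\nu+\cdots$ belongs to $\QM_{w+2}^s$. Since $\nu>k/12$ and $\nu_s(w+2)=\nu$, it is a positive multiple of $X_{w+2,s}$. The second claim now follows from \eqref{eq:cov} with $r=0$.
\end{proof}

Suppose that $Y^{(s)}$ has a first zero $x_0$. By \eqref{eq:smallx} and repeated integration from $0$, the numbers $Y(x_0),\dots,Y^{(s-1)}(x_0)$ are positive. At $x_0$ the term $j=0$ in \eqref{eq:ode} vanishes and the other terms are positive. Thus $Y^{(s+1)}(x_0)>0$, a contradiction. We conclude that
\begin{equation}
\label{eq:Ypos}
Y^{(j)}(x)>0\qquad(x>0,\ 0\le j\le s),
\end{equation}
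which proves \eqref{M1}. \qed

\section{Proof of \eqref{M2}}

By Lemma~\ref{lem:ode}, we must show that $Z=(12Y'-kp_0Y)^{(s)}$ is positive. Leibniz's rule and \eqref{eq:ode} give
\begin{equation}
\label{eq:Z}
Z=\sum_{j=0}^s\beta_j\,p_j\,Y^{(s-j)},\qquad
\beta_j=\binom sj\Big[(s+1)\binom w{j+1}-(-1)^jk\Big]>0 .
\end{equation}
Note that $\alpha_0=\nu$ and $\beta_0=s(w+1)$. For $1\le j\le s$, put $\gamma_j=\nu-\beta_0\alpha_j/\beta_j$. Explicitly,
\begin{equation}
\label{eq:gamma}
12\gamma_j=(s+1)w-\frac{s(w+1)}{1-\varepsilon_j},\qquad
\varepsilon_j=\frac{(-1)^jk}{(s+1)\binom w{j+1}} .
\end{equation}
The argument rests on two lemmas, which we prove at the end of the section.

\begin{lem}
\label{lem:const}
Under the hypothesis of \eqref{M2}, we have $\beta_1\ge11\beta_0$, and $\gamma_j\ge1$ for $1\le j\le s$.
\end{lem}

\begin{lem}
\label{lem:p}
For $1\le j\le4$ and $x>0$ we have $p_{j+1}<(1+9p_1)\,p_j$.
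\end{lem}

Suppose that $Z$ has a first zero, and evaluate all functions there. By \eqref{eq:Z} and \eqref{eq:Ypos},
\[
\beta_0PY^{(s)}=\sum_{j=1}^s\beta_jp_jY^{(s-j)}>0 .
\]
Hence $P>0$. Since also $P<1$, we get
\begin{equation}
\label{eq:Ys-lower}
\beta_0Y^{(s)}\ge\sum_{j=1}^s\beta_jp_jY^{(s-j)}.
\end{equation}
Now differentiate \eqref{eq:Z}, eliminate $Y^{(s+1)}$ using \eqref{eq:ode}, and subtract $\nu p_0Z=0$. With the convention $\beta_{s+1}=0$, the result is
\[
Z'=P\sum_{j=1}^s\beta_j\gamma_j\,p_jY^{(s-j)}+\sum_{j=0}^s(\beta_{j+1}-\beta_j)\,p_{j+1}Y^{(s-j)} .
\]
By Lemma~\ref{lem:const}, the term $j=0$ of the second sum is at least $10\beta_0p_1Y^{(s)}$, and we apply \eqref{eq:Ys-lower} to it. In the remaining terms of that sum we discard $\beta_{j+1}\ge0$. Using $\gamma_j\ge1$, then \eqref{eq:Pbounds}, and then Lemma~\ref{lem:p}, we obtain
\begin{align*}
Z'&\ge\sum_{j=1}^s\beta_j\big[(P+10p_1)p_j-p_{j+1}\big]Y^{(s-j)}\\
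&\ge\sum_{j=1}^s\beta_j\big[(1+9p_1)p_j-p_{j+1}\big]Y^{(s-j)}>0 .
\end{align*}
This is impossible at a first zero, so \eqref{M2} follows from the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:const}]
If $s=1$, then $\beta_1/\beta_0=w-1\ge11$ and $\varepsilon_1=-1/w$, so $\gamma_1=w/12\ge1$.

Let $s\ge2$. Then
\[
\frac{\beta_1}{\beta_0}\ge\frac{3w(w-1)}{2(w+1)}\ge w-1\ge 11.
\]
Since $w\ge16$ and $N_s\,|\,w$, we have $w-s\ge14$. For odd $j$ we have $\varepsilon_j<0$. For even $j$ with $2\le j\le s$ we have
\[
\varepsilon_j\le\frac{w-2}{3\binom w3}=\frac2{w(w-1)} .
\]
In both cases \eqref{eq:gamma} gives
\[
12\gamma_j\ge(s+1)w-\frac{sw(w-1)}{w-2}=w-s-\frac{2s}{w-2}\ge13 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:p}]
The coefficients of $e^{-x}$ on the two sides are equal. For the coefficients of $e^{-nx}$ with $n\ge2$, it suffices to prove that
\[
(n-1)n^j\sigma_1(n)<216\sum_{a=1}^{n-1}a\,\sigma_1(a)\,(n-a)^j\sigma_1(n-a).
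\]
Since $\sigma_1(n)\le n(n+1)/2$, the left-hand side is at most $\frac12n^{j+1}(n^2-1)$. On the right, keep only the terms with $a\le n/2$, and use $\sigma_1(m)\ge m$ and $\sum_{a\le n/2}a^2\ge n(n^2-1)/24$. This gives the lower bound
\[
216\Big(\frac n2\Big)^{j+1}\frac{n(n^2-1)}{24}\ge\frac{9n}{32}\,n^{j+1}(n^2-1),
\]
and $9n/32>1/2$ for $n\ge2$.
\end{proof}

\section{Proof of \eqref{M3}}

Here $s=1$ and $w\ge12$. Since $\nu_1(w+4)=\nu_1(w)$, we have $X_{w+4,1}=E_4X$. Hence $Y_{w+4,1}=QY$, where $Q(x)=E_4(ix/2\pi)>0$. Equation \eqref{eq:ode} reads
\[
Y''=-\frac w6PY'+\frac{w(w-1)}{12}p_1Y .
\]
Ramanujan's formulas for $DE_2$, $DE_4$ and $DE_6$ give $D^2E_4=\frac56E_2\,DE_4-\frac53E_4\,DE_2$, that is,
\begin{equation}
\label{eq:Qode}
Q''=-\frac56PQ'+\frac53p_1Q .
\end{equation}
At a zero of $(QY)'$ we have $Y'=-Q'Y/Q$, and therefore
\[
(QY)''=\Big(Q''-\frac{2(Q')^2}{Q}+\frac w6PQ'+\frac{w(w-1)}{12}p_1Q\Big)Y=M_wY .
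\]
Eliminating $PQ'$ by means of \eqref{eq:Qode}, we find that
\[
M_w=\frac{w(w+3)}{12}p_1Q-\frac{w-5}5Q''-\frac{2(Q')^2}Q .
\]
Since $Y>0$, the function $(QY)'$ cannot have a first zero if $M_w>0$ on $(0,\infty)$. So \eqref{M3} is a consequence of the next two lemmas.

\begin{lem}
\label{lem:Mw}
$M_w\ge M_{12}$ for all $w\ge12$ and $x>0$.
\end{lem}

\begin{lem}
\label{lem:M12}
$M_{12}>0$ for all $x>0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:Mw}]
Comparing coefficients shows that $0<-Q'\le Q''$. Since $P<1$, equation \eqref{eq:Qode} gives $Q''\le\frac56Q''+\frac53p_1Q$, that is, $Q''\le10p_1Q$. Hence
\[
M_w-M_{12}=(w-12)\Big(\frac{w+15}{12}p_1Q-\frac15Q''\Big)\ge0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:M12}]
We have
\begin{equation}
\label{eq:QM}
QM_{12}=15p_1Q^2-(Q^2)''+\tfrac35QQ''=:\sum_{n\ge1}c_nq^n,\qquad q=e^{-x}.
\end{equation}
Recall that $Q^2=1+480\sum_{n\ge1}\sigma_7(n)q^n$. The three terms begin as follows:
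\begin{align*}
15p_1Q^2&=360q+174960q^2+23332320q^3+\cdots,\\
(Q^2)''&=480q+247680q^2+9452160q^3+\cdots,\\
\tfrac35QQ''&=144q+39744q^2+1591488q^3+\cdots .
\end{align*}
It follows that
\[
c_1q+c_2q^2+c_3q^3=24q\,(1-1374q+644652q^2).
\]
This is positive, because $687^2=471969<644652$.

It remains to show that $c_n\ge0$ for $n\ge4$. Discard the nonnegative contribution of $QQ''$ to \eqref{eq:QM}, and use $\sigma_1(a)\ge a$ and $m^7\le\sigma_7(m)<\zeta(7)m^7<1.01m^7$. This gives
\[
\frac{c_n}{480}\ge360\sum_{a=1}^{n-1}a^2(n-a)^7-1.01\,n^9 .
\]
For $n=4$ the term $a=1$ suffices, since $360\cdot3^7>1.01\cdot4^9$. For $n\ge5$, note that $a\mapsto a^2(n-a)^7$ is unimodal on $[0,n]$. Its sum over the integers is therefore at least its integral minus its maximum, so
\[
360\sum_{a=1}^{n-1}a^2(n-a)^7\ge n^{10}-360\cdot\frac{2^2\,7^7}{9^9}\,n^9>(n-3.1)\,n^9>1.01\,n^9 . \qedhere
\]
\end{proof}

\section{Proof of sharpness}
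\label{sec:sharp}

\subsection{The exponent and the order}
Consider any extremal form with zero constant term. By \eqref{eq:trans}, its function $Y$ has an expansion
\begin{equation}
\label{eq:largex}
A(x)+\sum_{n\ge1}A_n(x)e^{-nx},
\end{equation}
where $A$ and the $A_n$ are polynomials with $\deg A\le s-1$ and $\deg A_n\le s$.

The corresponding function $\Phi$ is thus bounded near $t=0$. If $\Phi$ is positive and $\delta>0$, then $t^\delta\Phi(t)$ is positive and tends to $0$ as $t\to0^+$, so it is not decreasing. Also, by \eqref{eq:PhiY} and \eqref{eq:largex}, the nonzero function $\Phi^{(s)}$ tends to $0$ at both ends of $(0,\infty)$. Hence $\Phi^{(s+1)}$ takes both signs.

\subsection{The weights excluded from \eqref{M2}}
These are the pairs
\[
(s,w)=(1,6),\ (2,4),\ (2,8),\ (2,12),\ (3,6),\ (3,12),\ (4,12).
\]
We show that in each case the function $Z$ of \eqref{eq:Z} is negative for large $x$.

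Apply \eqref{eq:largex} to $Y=Y_{w,s}$. By \eqref{eq:Ypos}, $Y^{(s-1)}$ is positive and increasing, so $A(x)\sim ax^{s-1}$ with $a>0$. Write $Y^{(s)}=B(x)e^{-x}+O(x^se^{-2x})$, where $B$ is a polynomial. The terms of order $e^{-x}$ in \eqref{eq:ode} and \eqref{eq:Z} give
\begin{align*}
B'+(\nu-1)B&=24\sum_{j=1}^s\alpha_jA^{(s-j)},\\
e^xZ&=-\beta_0B+24\sum_{j=1}^s\beta_jA^{(s-j)}+o(1).
\end{align*}
For the first two pairs, $\nu=1$. Then $B$ has degree $s$ and a positive leading coefficient, so $e^xZ\to-\infty$.

For the other five pairs, $\nu\ge2$. Then $B\sim24\alpha_sax^{s-1}/(\nu-1)$, and
\[
\lim_{x\to\infty}\frac{e^xZ}{x^{s-1}}=24a\Big(\beta_s-\frac{\beta_0\alpha_s}{\nu-1}\Big)=\frac{24a\beta_s}{\nu-1}\,(\gamma_s-1).
\]
By \eqref{eq:gamma}, the five values of $\gamma_s$ are $\frac49$, $\frac45$, $\frac13$, $\frac{13}{17}$ and $\frac{25}{38}$, so the limit is negative in each case. In particular, the pair $(1,6)$ shows that $\Phi_{8,1}$ is increasing near $t=0$.

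\subsection{The weight excluded from \eqref{M3}}
Here $w=6$, and the form is $X_{10,1}=E_4(E_2E_4-E_6)/720$. By \eqref{eq:trans}, $\Phi_{10,1}(t)\to1/(120\pi)$ as $t\to0^+$. The transformation laws give $E_2(i)=3/\pi$ and $E_6(i)=0$, while $E_4(i)>1+240e^{-2\pi}>\sqrt2$. Hence
\[
\Phi_{10,1}(1)=\frac{E_4(i)^2}{240\pi}>\frac1{120\pi},
\]
so $\Phi_{10,1}'$ is positive somewhere in $(0,1)$.

Both $\Phi_{8,1}$ and $\Phi_{10,1}$ are decreasing for large $t$, so neither is monotone. This completes the proofs of Theorems~\ref{thm:depth1} and~\ref{thm:main}. \qed

\end{document}
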